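\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\sca}{\textnormal{\textsc{SCA}}}
\newcommand{\scss}{\textnormal{\textsc{SCSS}}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\problembox}[2]{\begin{center}\fbox{\parbox{0.93\linewidth}{%
  {\centering\scshape #1\par}\smallskip #2}}\end{center}}

\title{A Short Proof of the Terminal Reduction\\
  for Strong Connectivity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Strong Connectivity Augmentation} (\sca), at most $k$ weighted links must be chosen, within a budget, to make an acyclic digraph strongly connected.
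Koana and Kumabe (2026) obtained an $O^*(9^k)$-time algorithm and a polynomial kernel by reducing \sca\ to a spanning problem on the sources and sinks.
Their proof of the reduction rests on Mader's directed splitting theorem.
We prove it directly: to remove a vertex, join one pair of its edges and slide all the others to a source or a sink.
The reduced instance can be solved by a shortest-path search, which is simpler than the earlier algorithm and takes $O^*(4^k)$ time for arbitrary weights.
We also rederive their kernels, with $O(k^4)$ vertices and $O(k^{16})$ bits in general and $O(k^3)$ vertices without weights.
\end{abstract}

\section{Introduction}

A digraph is \emph{strongly connected}, or \emph{strong}, if all its vertices are mutually reachable.
We consider the problem of making a directed acyclic graph (DAG) strong by buying edges from a given list.
The edges already present are \emph{base edges}, and those on the list are \emph{links}.
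An edge with tail $u$ and head $v$ is denoted $uv$.
Walks and paths are directed, and a path repeats no vertex.

\problembox{Problem 1.1: Strong Connectivity Augmentation (SCA)}{%
\textbf{Input:} A DAG $G$, links $L\subseteq V(G)\times V(G)$ with weights $w\colon L\to\mathbb Z_{\ge0}$, and bounds $k,t\in\mathbb Z_{\ge0}$.

\smallskip
\textbf{Task:} Is there a set $F\subseteq L$ of at most $k$ links, of total weight at most $t$, for which the graph $G+F$ obtained by adding $F$ to $G$ is strong?

\smallskip
\textbf{Parameter:} $k$.}

\noindent
\emph{Unweighted} \sca\ is the case in which $t$ and all weights are zero.

Klinkby, Misra, and Saurabh~\cite{kms} solved \sca\ in $O^*(2^{O(k\log k)})$ time,\footnote{$O^*$ hides factors polynomial in the length of the input.} settling a question of Guo and Uhlmann~\cite{gu}.
They left open the existence of a single-exponential algorithm and of a polynomial kernel.
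Koana and Kumabe~\cite{kk} recently provided both, as consequences of one reduction.

\subsection{Our contributions}
\label{sec:results}

We give an elementary proof of that reduction and derive all five theorems of~\cite{kk} from it, one with a better bound.
The reduction leads to the following variant of \textsc{Strongly Connected Spanning Subgraph} (\scss).

\problembox{Problem 1.2: SCSS with two costs}{%
\textbf{Input:} A directed multigraph $J$ in which each edge $e$ has a cost $c(e)=(\ell(e),w(e))\in\mathbb Z_{\ge0}^2$, and bounds $k,t\in\mathbb Z_{\ge0}$.

\smallskip
\textbf{Task:} Is there a set $B\subseteq E(J)$ with $c(B)\le(k,t)$ for which $(V(J),B)$ is strong?}

\noindent
Costs are added and compared coordinatewise, and a walk pays for an edge each time it traverses it.
We call the two coordinates \emph{length} and \emph{weight}.

\begin{theorem}[Koana and Kumabe~\cite{kk}]
\label{thm:reduction}
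There is a polynomial-time reduction from \sca\ to \scss\ with two costs whose output has at most $2k$ vertices.\footnote{As usual, a reduction or kernelization may answer a trivial instance outright.}
\end{theorem}

\paragraph{Reduction.}
The construction is essentially that of~\cite{kk}; what is new is its analysis.
Let $\cI=(G,L,w,k,t)$ be an instance.
Accept if $G$ has at most one vertex, and otherwise replace $k$ by $\min\{k,|L|\}$.
A solution contains a link into each source and a link out of each sink, so reject if there are more than $k$ of either kind.
The set $Z$ of all sources and sinks, called \emph{terminals}, now has size at most $2k$.

Regard $G+L$ as a multigraph in which a base edge costs $(0,0)$ and a link $e$ costs $(1,w(e))$.
The length of a walk is thus the number of times it uses a link.
For distinct $u,v\in Z$ and $0\le h\le k$, choose a $u$-to-$v$ walk $P_{uv,h}$ of minimum weight among those of length $h$, if there is one.
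The multigraph $J$ on $Z$ has one edge $uv$ for each chosen walk.
This edge is \emph{labelled} by $P_{uv,h}$ and costs $c(P_{uv,h})$.
The output is $\cJ=(J,c,k,t)$.

The difficulty is to turn a solution of $\cI$ into one of $\cJ$, because several walks between terminals may want the same link, and $\cJ$ charges each of them for it.
The proof in~\cite{kk} has three stages.
It copies base edges until every nonterminal has equal indegree and outdegree, applies Mader's theorem~\cite{mader} to pair up all the edges at each nonterminal in turn, and then undoes the splittings to recover walks.

We observe that one pair per vertex is enough, and that this pair can simply be written down.
A nonterminal $v$ is reached for free from a source $a$ and reaches a sink $b$ for free.
Join the last edge of a $b$-to-$v$ path to the first edge of a $v$-to-$a$ path.
Now $a$ and $b$ are mutually reachable without $v$, so they can take over all the remaining edges of $v$.
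This is Lemma~\ref{lem:remove}, and it replaces all three stages.

\paragraph{Algorithms and kernels.}
The running times in~\cite{kk} are $O^*(9^k)$ in general and $O^*(4^k)$ without weights.
They come from a table of paths, a table of ear decompositions, and, for the second bound, fast subset convolution.
A shortest-path search in one auxiliary graph does the work of all three and gives the smaller bound in both cases.

\begin{theorem}
\label{thm:algorithm}
There is an $O^*(4^k)$-time algorithm for \sca\ with arbitrary link weights.
\end{theorem}

A \emph{kernel} is an equivalent instance of the same problem, computed in polynomial time, whose size and parameter are bounded in terms of $k$.
We keep the kernel construction of~\cite{kk} and verify it once for both of the following theorems.

\begin{theorem}[\cite{kk}]
\label{thm:kernel-unweighted}
Unweighted \sca\ has a polynomial kernel on $O(k^3)$ vertices.
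\end{theorem}

\begin{theorem}[\cite{kk}]
\label{thm:kernel}
\sca\ has a kernel on $O(k^4)$ vertices that can be encoded in $O(k^{16})$ bits.
\end{theorem}

Our proofs use only two outside results.
One is Dijkstra's algorithm.
The other is the weight reduction of Frank and Tardos~\cite{ft}, which is needed, as in~\cite{kk}, only for the bit bound in Theorem~\ref{thm:kernel}.

\subsection{Related work}

Eswaran and Tarjan~\cite{et} treated unweighted \sca\ when every pair of vertices is a link.
In that setting every added edge can be moved so that it runs from a sink to a source.
For prescribed weighted links, Frederickson and Ja'Ja'~\cite{fj} gave a $2$-approximation.
Parameterized algorithms for undirected augmentation include those of Marx and V\'egh~\cite{mv} and of Korhonen and Thorup~\cite{kt}.

Replacing two edges $xv,vy$ by $xy$ is the classical splitting-off operation~\cite{mader}.
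Removing the nonterminals one at a time, and extending edges along base paths to sources and sinks, both occur in the proof in~\cite{kk}.
That proof is the closest earlier work, and the only previous proof of Theorem~\ref{thm:reduction} that we know.

Jabal Ameli, Koana, Nederlof, and Wang~\cite{jknw} solved unweighted \scss\ on $n$ vertices in $O^*(2^n)$ time using ear decompositions, and the algorithms of~\cite{kk} build on theirs.
We also use ears, but grow them one edge at a time in the manner of Held and Karp~\cite{hk}, remembering where the current ear must end.
This device is not ours.
It is folklore in programming contests, where it is used, for example, to find cheapest strong orientations~\cite{contest}.

\paragraph{Organization.}
Theorem~\ref{thm:reduction} is proved in Section~\ref{sec:reduction}.
The algorithm follows in Section~\ref{sec:algorithm} and the kernels in Section~\ref{sec:kernel}.
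Section~\ref{sec:conclusion} closes with two remarks.

\section{Reduction to \scss\ with two costs}
\label{sec:reduction}

We keep the notation $\cI$, $\cJ$, $Z$, and $P_{uv,h}$ of Section~\ref{sec:results}.
Since $k\le|L|$, the following standard lemma, applied to $G+L$, constructs $\cJ$ in polynomial time.

\begin{lemma}
\label{lem:walks}
Let $D$ be a directed multigraph with $m$ vertices and edges in total and with $p$-bit edge costs in $\mathbb Z_{\ge0}^2$.
Given $u,v\in V(D)$ and $h\ge0$, one can find a minimum-weight $u$-to-$v$ walk of length $h$, or report that none exists, in time $m\cdot(h+p+\log m)^{O(1)}$.
\end{lemma}

\begin{proof}
Form a graph on $V(D)\times\{0,\dots,h\}$.
Each edge $e=xy$ of $D$ gives an edge of weight $w(e)$ from $(x,i)$ to $(y,i+\ell(e))$ whenever $i+\ell(e)\le h$.
Walks from $(u,0)$ to $(v,h)$ correspond, with the same weight, to $u$-to-$v$ walks of length $h$ in $D$.
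Run Dijkstra's algorithm.
\end{proof}

\paragraph{Correctness.}
In a DAG, each vertex lies on a path from a source to a sink.
Hence, for $F\subseteq L$,
\begin{equation}
\label{eq:terminals}
G+F\text{ is strong}\iff\text{the terminals are mutually reachable in }G+F.
\end{equation}
As in~\cite{kk}, this gives one direction at once.

\begin{lemma}
\label{lem:backward}
If $B$ is a solution of $\cJ$, then the links on the labels of $B$ form a solution of $\cI$.
\end{lemma}

\begin{proof}
Call this link set $F$.
Each of its links is paid for at least once in $c(B)$, so $c(F)\le c(B)\le(k,t)$.
The labels of $B$ are walks in $G+F$, so the terminals are mutually reachable there, and~\eqref{eq:terminals} applies.
\end{proof}

For the other direction, define a \emph{network on} $X\subseteq V(G)$ to be a finite strong multigraph with vertex set $X$ in which each edge $xy$ is labelled by an $x$-to-$y$ walk of $G+L$.
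Its cost is the sum of the costs of its labels.
Labels may overlap and may pass through vertices outside $X$.

\begin{lemma}
\label{lem:remove}
Let $N$ be a network on $X\supseteq Z$, and let $v\in X\setminus Z$.
Then there is a network $N'$ on $X\setminus\{v\}$ with $c(N')\le c(N)$.
\end{lemma}

\begin{proof}
Delete the loops of $N$.
In $G$, take a path $\alpha$ from a source $a$ to $v$ and a path $\beta$ from $v$ to a sink $b$.
Both cost $(0,0)$, and $a,b\in Z\subseteq X\setminus\{v\}$.
In $N$, take a $b$-to-$v$ path, with last edge $e=xv$, and a $v$-to-$a$ path, with first edge $f=vy$.
Obtain $N'$ by making the following changes and then deleting $v$.
\begin{enumerate}
\item Replace $e$ and $f$ by one edge $xy$, concatenating their labels.
\item Redirect every other edge entering $v$ to enter $b$, appending $\beta$ to its label.
Make every other edge leaving $v$ leave $a$ instead, prepending $\alpha$ to its label.
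\item Add an edge $ab$, labelled by $\alpha$ followed by $\beta$.
\end{enumerate}
Each old label is used once and $\alpha,\beta$ are free, so the cost does not increase.

Edges not incident with $v$ are unchanged.
The two paths chosen in $N$ therefore leave a closed walk
\[
C\colon\quad a\to b\rightsquigarrow x\to y\rightsquigarrow a
\]
in $N'$.
Let $u\in X\setminus\{v\}$.
On a $u$-to-$v$ path of $N$ only the last edge has changed, and that edge either is $e$ or now enters $b$.
So $u$ reaches $x$ or $b$ in $N'$.
Likewise, the first edge of a $v$-to-$u$ path of $N$ either is $f$ or now leaves $a$, so $u$ is reached from $y$ or $a$ in $N'$.
Every vertex thus reaches $C$ and is reached from $C$, and $N'$ is strong.
\end{proof}

\begin{lemma}
\label{lem:forward}
If $\cI$ has a solution, then so does $\cJ$.
\end{lemma}

\begin{proof}
Let $F$ be a solution of $\cI$.
With each edge labelled by itself, $G+F$ is a network on $V(G)$ of cost $c(F)\le(k,t)$.
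Applying Lemma~\ref{lem:remove} to each nonterminal in turn gives a network on $Z$ of cost at most $(k,t)$.
Delete its loops.
The label of each remaining edge $uv$ has some length $h\le k$, so we may replace it by $P_{uv,h}$ without increasing the cost.
After discarding duplicate edges, we have a solution of $\cJ$.
\end{proof}

Theorem~\ref{thm:reduction} follows from Lemmas~\ref{lem:walks}, \ref{lem:backward}, and~\ref{lem:forward}.

\section{A single-exponential algorithm and polynomial kernels}

Both applications start from the instance $\cJ$ constructed above.

\subsection{Single-exponential algorithm}
\label{sec:algorithm}

Fix $r\in Z$.
A \emph{state} is a triple $(X,u,z)$ with $X\subseteq Z$ and $u,z\in X$.
Informally, $X$ has been visited, we stand at $u$, and we have promised to walk to $z$.
Let $D$ be the multigraph on the states with two kinds of edges:
\begin{itemize}
\item a \emph{step} $(X,u,z)\to(X\cup\{u'\},u',z)$ of cost $c(e)$, for each edge $e=uu'$ of $J$;
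\item a \emph{restart} $(X,z,z)\to(X,u,z')$ of cost $(0,0)$, for all $u,z'\in X$.
\end{itemize}

\begin{lemma}
\label{lem:states}
$\cJ$ has a solution if and only if $D$ has a walk from $(\{r\},r,r)$ to $(Z,r,r)$ of cost at most $(k,t)$.
\end{lemma}

\begin{proof}
Follow such a walk, and let $B$ be the set of edges of $J$ used in steps so far.
We claim that at a state $(X,u,z)$, the graph $(X,B)$ with an extra edge $uz$ is strong.
This holds at the start.
A step replaces the extra edge by the walk $u\to u'\to z$, which preserves the claim.
Before a restart the extra edge is a loop, so $(X,B)$ itself is strong and any new extra edge will do.
At the end the extra edge is again a loop, so $(Z,B)$ is strong, and $c(B)$ is at most the cost of the walk.

Conversely, let $B$ be a solution.
Starting at $(\{r\},r,r)$, suppose that we have reached a state $(X,z,z)$ using distinct edges of $B$, all with both ends in $X$.
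If $X\ne Z$, then $B$ has an edge $uu'$ leaving $X$ and a path from $u'$ that meets $X$ only in its last vertex $z'$.
Restart to $(X,u,z')$, and step along $uu'$ and this path.
These edges are distinct, and they are new because each has an end outside $X$.
We arrive at a state $(X',z',z')$ with $X'\supsetneq X$, where the same supposition holds.
Once $X=Z$, restart to $(Z,r,r)$.
The total cost is at most $c(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
There are at most $2^{|Z|}|Z|^2=O^*(4^k)$ states, each with at most $|E(J)|+|Z|^2$ outgoing edges.
Apply Lemma~\ref{lem:walks} to $D$, from $(\{r\},r,r)$ to $(Z,r,r)$, for $h=0,\dots,k$.
Accept if some walk found has weight at most $t$.
This takes $O^*(4^k)$ time, and it is correct by Lemma~\ref{lem:states} and Theorem~\ref{thm:reduction}.
\end{proof}

\subsection{Polynomial kernels}
\label{sec:kernel}

\paragraph{Construction.}
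If $\cI$ is unweighted, first keep only a shortest edge from each class of parallel edges of $J$.
All weights being zero, this does not change the answer to $\cJ$.
In either case, let $K$ be the set of links on the labels of $J$, and let $W$ consist of the terminals and the ends of the links in $K$.
Let $G_W$ be the transitive closure of $G$ restricted to $W$, which is again a DAG.
Put $\cI'=(G_W,K,w|_K,k,t)$.

\begin{lemma}
\label{lem:kernel}
The instances $\cI$ and $\cI'$ are equivalent.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, if $\cI$ has a solution, then it has one inside $K$.
So it suffices to show, for $F\subseteq K$, that $G+F$ is strong exactly when $G_W+F$ is.
The two graphs have the same reachability relation on $W$.
Indeed, the links on a walk between vertices of $W$ cut it into base paths with ends in $W$, and the nontrivial such paths are what the edges of $G_W$ represent.
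Since $Z\subseteq W$, the assertion follows from~\eqref{eq:terminals}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel-unweighted}]
Here $J$ has at most $4k^2$ edges, and each label contains at most $k$ links.
Thus $|K|\le4k^3$ and $|W|\le2k+2|K|=O(k^3)$.
The instance $\cI'$ is unweighted, and its adjacency matrices take $O(k^6)$ bits.
\end{proof}

With weights, the numbers in $\cI'$ must be shortened as well.

\begin{lemma}[Frank and Tardos~\cite{ft}]
\label{lem:ft}
There is a polynomial-time algorithm that, on input $\xi\in\mathbb Q^d$ and a positive integer $M$, returns $\xi'\in\mathbb Z^d$ with $\|\xi'\|_\infty\le2^{4d^3}M^{d(d+2)}$ such that $\xi\cdot q$ and $\xi'\cdot q$ have the same sign for all $q\in\mathbb Z^d$ with $\|q\|_1<M$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Now $J$ has at most $4k^2(k+1)$ edges, so $|K|$ and $|W|$ are $O(k^4)$, and the adjacency matrices of $\cI'$ take $O(k^8)$ bits.
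Let $\xi$ list the weights of the links in $K$ followed by $t$, so that $d=|K|+1=O(k^4)$.
Replace these numbers by the output of Lemma~\ref{lem:ft} with $M=k+2$.
For $F\subseteq K$ with $|F|\le k$, the difference $w(F)-t$ has the form $\xi\cdot q$ with $\|q\|_1\le k+1$, and so does each entry of $\xi$.
Hence the solutions are unchanged and the new numbers are nonnegative.
Each of the $d$ numbers has $O(d^3+d^2\log M)=O(k^{12})$ bits, for a total of $O(k^{16})$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The reduction of Koana and Kumabe needs no splitting theorem, since one explicitly chosen pair of edges at each nonterminal suffices.
The proof of Lemma~\ref{lem:remove} never traverses a link more often than before, so it works for any number of nonnegative link costs at once.

The base $4$ in Theorem~\ref{thm:algorithm} comes from the subsets of up to $2k$ terminals.
It drops to $2$ when $G$ has no edges, because every source is then also a sink.
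We do not know whether a base below $4$ is possible in general.

\end{document}
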